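# The minimal growth of harmonic functions on wreath products over recurrent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite symmetric generating set, $\mathbb Z\wr\mathbb Z$ has a non-constant positive harmonic function of growth $O(n^{2/3}(\log\log n)^{1/3})$, and every harmonic function of growth $o(n^{2/3}(\log\log n)^{1/3})$ is constant. More generally, for the move-or-switch walk on $L\wr G$, with $L$ any non-trivial finitely generated group and $G$ any infinite recurrent group, we find the exact growth threshold below which all harmonic functions come from the lamp group. This strengthens the main theorem of Benjamini, Duminil-Copin, Kozma and Yadin and settles the one-dimensional case that they left open.

## 1. Introduction

All groups are finitely generated. A *step measure* is a symmetric, finitely supported probability measure $m$ whose support generates the group. A function $h$ is *harmonic* if $h(g)=\sum_s m(s)h(gs)$. Its *growth* is $M_h(n)=\max_{|g|\le n}|h(g)|$.

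Let $f$ be non-decreasing, with $f(2n)\le Cf(n)$. A group with a step measure has *minimal growth $f$* if it has a non-constant harmonic function of growth $O(f)$ and every harmonic function of growth $o(f)$ is constant. This is the notion used in [AK].

Elements of $W=L\wr G$ are pairs $(\omega,z)$, where $\omega:G\to L$ is a finitely supported lamp configuration and $z\in G$ is the position. The product is $(\omega,z)(\xi,y)=(\omega\,\xi(z^{-1}\cdot),zy)$. We write $o$ for the identity of $G$, and regard $L$ (the lamp at $o$) and $G$ as subgroups of $W$. Step measures $\mu$ on $L$ and $\nu$ on $G$ give the *move-or-switch* measure $p\mu+(1-p)\nu$, where $0<p<1$.

If $G$ is transient and $L\neq\{1\}$, this walk has non-constant bounded harmonic functions [KV]. An infinite recurrent group is virtually $\mathbb Z$ or virtually $\mathbb Z^2$ [W, Theorem 3.24]. We call these the *linear* and *planar* cases.

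### Previous work

Benjamini, Duminil-Copin, Kozma and Yadin [BDKY] showed that $(\mathbb Z/2)\wr\mathbb Z$ has minimal growth $n$ and that $(\mathbb Z/2)\wr\mathbb Z^2$ has minimal growth $\log n$. Their main theorem says that if $G$ is recurrent and $L$ has no non-constant sublogarithmic harmonic function, then neither does $L\wr G$ with the move-or-switch measure. They state some extensions to other generating sets without proof.

They left open the case of $L\wr\mathbb Z$ with $L$ infinite, noting that the speed of the walk on $L$ should enter. For $\mathbb Z\wr\mathbb Z$, their entropy bound gives only the exponent $1/4$. A commented-out passage in their arXiv source, marked as not proved, proposes the lower bound $n^{1/(1+\gamma)}$ when $L$ has speed $n^\gamma$ and itself satisfies that bound. The prediction of the exponent $2/3$ is therefore theirs. To my knowledge, the sequel they announced has not appeared.

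Amir and Kozma [AK] realised all sufficiently regular sublogarithmic rates as minimal growths. Meyerovitch and Yadin [MY] constructed positive harmonic functions of at most linear growth on a class of groups that includes $\mathbb Z\wr\mathbb Z$. Brieussel and Zheng [BZ] constructed groups with almost linear speed and no non-constant sublinear harmonic functions. They also announced that certain diagonal products do have such functions. Gournay's recent work on recurrent extensions [G] concerns bounded harmonic functions. I know of no earlier proof of an exact minimal growth rate strictly between logarithmic and linear.

### Results

Let $Y_n$ be the $\mu$-walk on $L\ne\{1\}$, and put $v(n)=\max_{k\le n}\mathbb E|Y_k|$. Let $V$ be the least concave majorant of $v$ on $[0,\infty)$. Since $v$ is non-decreasing and subadditive, $v(k)\le(1+k/n)v(n)$, so $v(n)\le V(n)\le2v(n)$. Also, $V$ is non-decreasing, $V(0)=0$, and $V(st)\le\max(1,s)V(t)$. Define
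$$
\operatorname{LL}(r)=\log\log(r+e^e),\qquad \Psi(r)=r\,V\!\left(\frac r{\operatorname{LL}(r)}\right),
$$
$$
\rho(n)=\begin{cases}\Psi^{-1}(n)&\text{in the linear case},\\ \log(2+n)&\text{in the planar case.}\end{cases}
$$
In the linear case, if $v(n)\asymp n^\gamma$, then
$$
\rho(n)\asymp n^{1/(1+\gamma)}(\log\log n)^{\gamma/(1+\gamma)}.\tag{1}
$$

**Theorem 1.** *Let $L$ be non-trivial and $G$ infinite and recurrent. Give $W=L\wr G$ a move-or-switch measure.*

1. *$W$ has a non-constant harmonic function of growth $O(\rho)$. In the linear case with $L$ infinite, it can be taken positive.*
2. *A function $h$ of growth $o(\rho)$ is harmonic if and only if it is independent of the position and is $\mu$-harmonic in each lamp separately. In the planar case, it suffices to assume $\liminf M_h(n)/\log n=0$.*
3. *If every harmonic function of growth $o(\rho)$ on $L$ is constant, then $W$ has minimal growth $\rho$. If $L$ has minimal growth $f=O(\rho)$, then $W$ has minimal growth $f$.*

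For abelian lamps the answer holds for all generating sets.

**Theorem 2.** *Let $L$ be non-trivial and abelian, and let $G$ be infinite and recurrent. For every step measure on $L\wr G$, the minimal growth is*
$$
\begin{cases}
n&\text{in the linear case with $L$ finite},\\
n^{2/3}(\log\log n)^{1/3}&\text{in the linear case with $L$ infinite},\\
\log n&\text{in the planar case.}
\end{cases}
$$
*In the second case it is attained by a positive function.*

**Corollary 3.**

(a) *Let $W_0=\mathbb Z$ and $W_k=W_{k-1}\wr\mathbb Z$, with the standard generators. Then $W_k$ has minimal growth $n^{\alpha_k}(\log\log n)^{1-\alpha_k}$, where $\alpha_k=1/(2-2^{-k})$.*

(b) *Let $L$ be non-trivial and $G$ infinite. All sublinear harmonic functions for a move-or-switch measure on $L\wr G$ are constant if and only if $L$ is finite and $G$ is virtually $\mathbb Z$.*

The main new result is the linear case with infinite lamps, in both directions. In the planar case, Theorem 1 replaces the hypothesis on $L$ in [BDKY] by a classification, and it needs the growth bound only along a subsequence. Corollary 3(b) answers Question 4 of [BDKY] for these walks.

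The iterated logarithm has a simple source. A lamplighter conditioned to escape to infinity eventually leaves lamps of total length at least $c\Psi(r)$ within distance $r$ of the origin, at every scale $r$. This yields the construction in Section 6. At rare scales it leaves only $C\Psi(r)$, and stopping at such a scale yields the lower bound in Section 5. For related laws of the iterated logarithm, see [R, AB].

Throughout, $c,C>0$ are constants that depend only on the groups and measures, unless a subscript indicates otherwise.

## 2. Smoothing in one lamp

To prove both theorems together, call $m$ *admissible* if
$$m=p\mu+(1-p)\kappa,$$
where $\kappa$ is a symmetric, finitely supported probability measure on $W$, its projection $\nu$ to $G$ is a step measure, and **either $\kappa=\nu$ or $L$ is abelian**. In Sections 2–6, $m$ is admissible. Replacing $m$ by $(m+\delta_1)/2$ changes neither $\mu$ nor the harmonic functions, so we assume $\nu(o)\ge1/2$.

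We measure word length in $W$ using $\operatorname{supp}\mu\cup\operatorname{supp}\nu$. Put $\|\omega\|=\sum_x|\omega(x)|$, so that $\|\omega\|\le|(\omega,z)|$. Multiplying the lamp at $o$ on the right by $y$ changes word length by at most $|y|$.

Call the $\mu$-steps *switches* and the $\kappa$-steps *moves*. Let $S$ and $K$ be their Markov operators, and let $\mathcal P=pS+(1-p)K$. Let $P_x$ be the operator that applies a $\mu$-step to the lamp at $x$, wherever the lamplighter is. Put $D=I-P_o$.

Write $X_t=(\omega_t,Z_t)$ for the state just after the $t$-th move. The *skeleton* is the sequence of moves. Performing only the moves, starting with trivial lamps at position $Z_0$, gives a process $(\zeta_t,Z_t)$. Set
$$N_t(x)=\#\{0\le s<t:Z_s=x\},\qquad N_t=N_t(o).$$

Each move is preceded by an independent geometric number of switches, with generating function $\varphi(s)=(1-p)/(1-ps)$. Let $J_k$ be a sum of $k$ such variables, independent of $Y$. By admissibility,
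$$
\omega_t(x)=\omega_0(x)\,\theta_t(x)\,\zeta_t(x),\tag{2}
$$
where, given the skeleton, the $\theta_t(x)$ are independent and $\theta_t(x)$ has the law of $Y_{J_k}$ with $k=N_t(x)$. This remains true at any finite time $\tau$ determined by $Z_0$ and the skeleton. For such a time, put $H_\tau f(g)=\mathbb E_gf(X_\tau)$. By (2), $H_\tau$ commutes with $D$.

The use of high-order differences in one lamp is adapted from [BDKY].

**Lemma 4.** *Write $(1-s)^{10}\varphi(s)^k=\sum_jc_{k,j}s^j$. Then*
$$\sum_j(1+j)|c_{k,j}|\le C(1+k)^{-4}.$$

*Proof.* For $k\ge2$, let $b(j)=\mathbb P(J_k=j)=\binom{j+k-1}j(1-p)^kp^j$, with $b(-1)=0$. Then
$$b(j)-b(j-1)=b(j)\,\frac{p(k-1)-(1-p)j}{p(j+k-1)}.$$
Define the norm $\|\sum f_js^j\|_k=\sum(1+j/k)|f_j|$. Since $J_k$ has mean $kp/(1-p)$ and variance $O(k)$, Cauchy–Schwarz gives $\|(1-s)\varphi^k\|_k\le Ck^{-1/2}$.

These norms are submultiplicative and decrease with $k$. For $k\ge20$, splitting $k$ into ten nearly equal parts gives $\|(1-s)^{10}\varphi^k\|_k\le Ck^{-5}$. Now use $1+j\le k(1+j/k)$. Smaller $k$ affect only the constant. ∎

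Let $X_\tau^{(j)}$ be $X_\tau$ with $\theta_\tau(o)$ replaced by an independent copy of $Y_j$. Applying $P_o$ to the starting point adds one $\mu$-step to that lamp. Hence
$$
D^{10}H_\tau f(g)=\mathbb E_g\sum_jc_{N_\tau,j}\,f(X_\tau^{(j)}).\tag{3}
$$
This holds if $f$ is bounded, or if $f$ has at most linear growth and $\mathbb E\tau<\infty$.

**Lemma 5.** *If $D^{10}h=0$ and $\liminf M_h(n)/n=0$, then $Dh=0$.*

*Proof.* The quantity $P_o^nh(g)=\sum_{i<10}\binom ni(-D)^ih(g)$ is a polynomial in $n$, bounded in absolute value by $M_h(|g|+n)$. It is therefore constant. Compare $n=0$ and $n=1$. ∎

We also use the estimates of Hebisch and Saloff-Coste [HS, Theorem 5.1]. For a lazy step measure on a group of polynomial growth of degree $d\ge1$, and for $t\ge1$ and neighbours $x,x'$,
$$
p_t(x,y)\le p_t(x,x)\asymp t^{-d/2},\qquad
|p_t(x,y)-p_t(x',y)|\le Ct^{-(d+1)/2}e^{-c\,\mathrm{dist}(x,y)^2/t}.\tag{4}
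$$
Applying the second estimate to $f(x)=\sum_yp_t(x,y)f(y)$ gives the following standard fact.

**(L)** On a group of polynomial growth, a harmonic function $f$ is constant if $M_f(n)=o(n)$ or if $\liminf M_f(n)/\sqrt n=0$.

## 3. The planar case

**Proposition 6.** *Let $G$ be virtually $\mathbb Z^2$.*

(a) *If $h$ is harmonic and $\liminf M_h(r)/\log r=0$, then $Dh=0$.*

(b) *There is a harmonic function $h(\omega,z)=a(z)\psi(\omega(o))+O(1)$, where $\psi\not\equiv0$ is bounded and $a$ is unbounded, Lipschitz and $O(\log(2+|z|))$.*

*Proof.* (a) Let $e_n$ be the probability that $Z$, started at $o$, does not return by time $n$. The last-exit decomposition and (4) give
$$1=\sum_{t\le n}p_t(o,o)e_{n-t}\ge c\,e_n\log n.$$
By prefixing a simple path from $o$ to $z$, we see that the walk from $z$ avoids $o$ up to time $n$ with probability at most $C_ze_n$.

Suppose $N_n=k\le n^{1/3}$, with $n$ large. Then either the initial passage to $o$ or one of the first $k$ excursions from $o$ lasts longer than $\sqrt n$. Thus $\mathbb P_z(N_n=k)\le C_z(k+1)/\log n$ for these $k$, and
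$$\mathbb E_z(1+N_n)^{-4}\le C_z/\log n.$$

Fix $g$ and put $b=\lceil2/(1-p)\rceil$. For large $r$, let $n=\lfloor cr\rfloor$, with $c$ so small that $bn$ steps of the $m$-walk from any $g'$ with $|g'|\le|g|+10$ stay in the ball of radius $r$. Let $f$ equal $h$ on this ball and $0$ elsewhere.

Stop the $m$-walk at its $n$-th move or at step $bn$, whichever comes first. By Chebyshev's inequality, the $n$-th move comes later with probability at most $C/n$. Optional stopping gives $|h(g')-H_nf(g')|\le CM_h(r)/n$ for all such $g'$. By (3) and Lemma 4,
$$|D^{10}h(g)|\le C_gM_h(r)/\log r.$$
Thus $D^{10}h=0$, and Lemma 5 applies.

(b) Let $a(z)=\sum_{t\ge0}(p_t(o,o)-p_t(z,o))$. By (4), $a$ is Lipschitz and
$$|a(z)|\le1+C\sum_{t\ge1}\min(t^{-1},|z|t^{-3/2})\le C\log(2+|z|).$$
Also $\sum_s\nu(s)a(zs)-a(z)=\mathbf 1_{z=o}$. A bounded subharmonic function of a recurrent walk is constant, so $a$ is unbounded.

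Put $f(\omega,z)=a(z)\mathbf 1_{\omega(o)=1}$. Then $q=H_1f-f$ is bounded and vanishes unless $z$ lies in a fixed finite set $F$. From any point of $F$, the walk reaches $o$ within $C$ moves with probability at least $c$. So, for each $k$, the expected number of times $t$ with $Z_t\in F$ and $N_t=k$ is at most $C$, uniformly in the starting point. By (3),
$$\sum_t|D^{10}H_tq(g)|\le C\sum_t\mathbb E_g\big[(1+N_t)^{-4};Z_t\in F\big]\le C.$$

Therefore $D^{10}H_tf=D^{10}f+\sum_{s<t}D^{10}H_sq$ converges pointwise to a function $h=D^{10}f+O(1)$. Bounded convergence gives $H_1h=h$. Since $H_1=pSH_1+(1-p)K$, we obtain $\mathcal Ph=h$.

Finally, $D^{10}f=a(z)\psi(\omega(o))$ with $\psi=(I-P_\mu)^{10}\mathbf 1_{\{1\}}$, where $P_\mu$ is the Markov operator on $L$. This is non-zero because $I-P_\mu$ is self-adjoint on $\ell^2(L)$ and does not annihilate $\mathbf 1_{\{1\}}$. ∎

The proof of (a) also applies to finite $G$.

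## 4. Estimates in the linear case

In Sections 4–6, $G$ is virtually $\mathbb Z$.

### The base walk

The group $G$ maps with finite kernel onto $\mathbb Z$ or the infinite dihedral group. It therefore acts properly and cocompactly by isometries on $\mathbb R$. The affine map $x\mapsto\sum_s\nu(s)\,s\cdot x$ has a fixed point: it is the identity if all generators act by translations, and otherwise its slope is less than $1$.

Take this fixed point as the origin, put $\eta(z)=z\cdot0$, and scale so that $|\eta|\le1$ on $\operatorname{supp}\nu$. Then $\eta$ is a harmonic quasi-isometry, and $\eta(zy)=\eta(z)\pm\eta(y)$, with the sign depending only on $z$. Thus $\eta(Z_t)$ is a martingale whose increments are bounded by $1$ and have constant positive conditional variance.

For $r\ge1$, let $B_r=\{z:|\eta(z)|<r\}$. Let $T_r$ be the exit time of $Z$ from $B_r$ and $\sigma_r$ its hitting time of $B_r$. We have $|B_r|\asymp r$. Traversing a spanning tree of a word ball containing $B_r$ shows that
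$$
|(\omega,z)|\le Cr+\|\omega\|\quad\text{if }\{z\}\cup\operatorname{supp}\omega\subset B_r.\tag{5}
$$

Optional stopping gives $\mathbb E_yT_r\le Cr^2$ and $\mathbb E_oT_r\ge r^2$. Since $|\eta(Z_{t\wedge\sigma_s})|$ is a martingale for $s\ge1$, it also gives
$$
\frac{|\eta(y)|-s}{r}\le\mathbb P_y(T_r<\sigma_s)\le\frac{|\eta(y)|}r\qquad(1\le s\le|\eta(y)|<r).\tag{6}
$$
The upper bound holds for every $y$. Similarly, for $b\ge1$, the walk from $y$ leaves $yB_b=\{x:|\eta(x)-\eta(y)|<b\}$ on either prescribed side with probability at least $1/3$.

We also have
$$
\mathbb E_y(1+N_{T_r})^{-2}\le C_y/r.\tag{7}
$$
Indeed, the Green function $g_r$ of the walk killed outside $B_r$ is symmetric, so
$$r^2\le\sum_xg_r(o,x)\le|B_r|\,g_r(o,o).$$
Hence the walk from $o$ leaves $B_r$ before returning with probability $1/g_r(o,o)\le C/r$. This bounds $\mathbb P_y(N_{T_r}=k)$ for every $k\ge1$. Prefixing a simple path from $o$ to $y$ gives the bound $C_y/r$ for $k=0$. Summing over $k$ proves (7).

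### The lamps

**Lemma 7.** *Let $\|\cdot\|$ be a non-negative, symmetric, subadditive function on a group, vanishing at the identity. Let $U_n$ be a walk from the identity with symmetric, finitely supported steps, and put $u(n)=\max_{k\le n}\mathbb E\|U_k\|$. Then*
$$u(n)\le2\mathbb E\|U_n\|+C,\qquad \mathbb E\max_{k\le n}\|U_k\|^2\le C(1+u(n))^2.$$

*Proof.* For $j\le n$, take two copies $U_n,U_n'$ whose first $j$ steps are independent and whose remaining steps agree. Then $U_n(U_n')^{-1}$ has the law of $U_{2j}$. This gives the first inequality.

Put $w=1+u(n)$ and stop when $\|U_k\|$ first reaches $8w$. The Markov property and Markov's inequality give
$$\tfrac34\,\mathbb P\Big(\max_{k\le n}\|U_k\|\ge8w\Big)\le\mathbb P(\|U_n\|\ge4w)\le\tfrac14.$$
Restarting at such times yields $\mathbb P(\max_{k\le n}\|U_k\|\ge i(8w+C))\le3^{-i}$ for all $i\ge1$. The second inequality follows. ∎

**Lemma 8.** *If $L$ is infinite, then $\mathbb P(|Y_{J_k}\ell|\ge cV(k))\ge c$ for all large $k$, uniformly in $\ell\in L$.*

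*Proof.* Here $v(n)\to\infty$. Lemma 7 and the Paley–Zygmund inequality give $\mathbb P(|Y_{2n}|\ge cV(n))\ge c$ for large $n$. For an independent copy $Y'$,
$$|Y_n\ell|+|Y_n'\ell|\ge|Y_n(Y_n')^{-1}|.$$
The right side has the law of $|Y_{2n}|$, so $\mathbb P(|Y_n\ell|\ge cV(n))\ge c$. Finally, $J_k\ge ck$ with probability at least $1/2$ for large $k$. ∎

Define the *cost* of the skeleton between times $s\le t$ by
$$\Xi_{s,t}=\max_{s\le t'\le t}\|\zeta_s^{-1}\zeta_{t'}\|+\sum_xV\big(N_t(x)-N_s(x)\big).$$
It depends only on the moves in that interval, increases with $t$, and satisfies $\Xi_{s,u}\le\Xi_{s,t}+\Xi_{t,u}$. One move has bounded cost.

**Lemma 9.** *For all $y\in G$, $r\ge1$ and $s\ge0$,*
$$\mathbb P_y\big(\Xi_{0,T_r}>s\,rV(r)\big)\le Ce^{-cs}.$$

*Proof.* We first show that
$$
\mathbb E\|\zeta_n\|\le C\sqrt n\,V(\sqrt n).\tag{8}
$$
This is trivial if $\kappa=\nu$. Otherwise $L$ is the product of $\mathbb Z^d$ and a finite group. Doob's inequality for $\eta(Z_t)$ gives $\mathbb E|\operatorname{supp}\zeta_n|\le C\sqrt n$, which settles the case $d=0$.

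For $d\ge1$ we have $V(t)\asymp\sqrt t$ on $[1,\infty)$, and we use a standard estimate for Hilbert cocycles (compare [NP]). Let $\beta(\omega,z)\in\ell^2(G;\mathbb R^d)$ be the $\mathbb Z^d$-component of $\omega$. Then $\beta(gg')=\beta(g)+\pi(g)\beta(g')$, where $\pi(g)$ is translation by the position of $g$.

Let $U_n$ be the $\kappa$-walk, and put $\bar\beta=\mathbb E\beta(U_1)$ and $\Pi=\mathbb E\pi(U_1)$. The operator $\Pi$ is a self-adjoint contraction. Expanding the square, and using symmetry and $\pi(g^{-1})\beta(g)=-\beta(g^{-1})$, gives
$$\mathbb E\|\beta(U_n)\|_2^2=n\,\mathbb E\|\beta(U_1)\|_2^2-2\sum_{l=0}^{n-2}\langle\bar\beta,(I+\Pi+\dots+\Pi^l)\bar\beta\rangle\le Cn,$$
because $1+x+\dots+x^l\ge0$ on $[-1,1]$. Cauchy–Schwarz and the bound on the support now give $\mathbb E\|\zeta_n\|\le Cn^{3/4}$. This proves (8).

Choose $n\asymp r^2$ so that $\mathbb P_y(T_r>n)\le1/4$ for all $y$. On $\{T_r\le n\}$,
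$$\sum_xV(N_{T_r}(x))\le V(r)\big(|B_r|+n/r\big)\le CrV(r).$$
By (8) and Lemma 7, $\mathbb E\max_{t\le n}\|\zeta_t\|\le CrV(r)$. Hence, for some $C_1$ and every $y$,
$$\mathbb P_y\big(\Xi_{0,T_r}>C_1rV(r)\big)\le1/2.$$
Restart whenever the cost since the last restart exceeds $C_1rV(r)$. Subadditivity and the strong Markov property give $\mathbb P_y(\Xi_{0,T_r}>i(C_1rV(r)+C))\le2^{-i}$. ∎

Finally, $\Psi(r)/r$ is non-decreasing. Consequently
$$
\rho(n)\le r\big(1+n/\Psi(r)\big)\quad(n\ge0,\ r>0),\qquad \rho(sn)\le s\rho(n)\quad(s\ge1).\tag{9}
$$

## 5. The lower bound in the linear case

Stopping at a fixed radius would lose the iterated logarithm. We stop instead at the first scale that is crossed unusually cheaply.

**Lemma 10.** *Fix $z\in G$. For every large $R$ there is a random radius $r_*\in[R^{2/3},R]$ such that $\tau=T_{r_*}$ is a stopping time of the skeleton and*
$$\mathbb E_z\Phi\le C_z,\qquad\text{where }\ \Phi=(1+N_\tau)^{-4}\,r_*\left(1+\frac{\Xi_{0,\tau}}{\Psi(r_*)}\right).$$

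*Proof.* Put
$$\Lambda=(\log R)^3,\quad n=\lfloor\sqrt{\log R}\rfloor,\quad\delta=(\log R)^{-1/4},\quad\lambda=\lfloor\operatorname{LL}(R)/10\rfloor.$$
For $0\le i\le n$, let $r_i=R\Lambda^{i-n}$ and $t_i=T_{r_i}$. For large $R$ we have $r_0\ge R^{2/3}$.

Call stage $i\ge1$ *cheap* if $\Xi_{t_{i-1},t_i}\le A\Psi(r_i)$, where the constant $A$ is chosen below. Let $r_*=r_i$ for the first cheap stage $i$, and let $r_*=R$ if there is none.

**Step 1: one stage.** We claim that, conditionally on the past at time $t_{i-1}$,
$$
\mathbb P(\text{stage $i$ avoids $B_1$ and is not cheap})\le(1-\delta)/\Lambda.\tag{10}
$$
The stage starts at a point with $r_{i-1}\le|\eta|<r_{i-1}+1$. By (6), it avoids $B_1$ with probability at most $(r_{i-1}+1)/r_i\le(1+\delta)/\Lambda$. It suffices to show that it avoids $B_1$ and is cheap with probability at least $2\delta/\Lambda$.

Let $b=r_i/\lambda$. By (6), the walk leaves $B_{2b}$ before hitting $B_1$ with probability at least $(r_{i-1}-1)/(2b)\ge2/\Lambda$. For a large constant $A_1$, Lemma 9 shows that the cost of leaving $B_{2b}$ exceeds $A_1\lambda bV(b)$ with probability at most $1/\Lambda$. So, with probability at least $1/\Lambda$, the walk leaves $B_{2b}$ without hitting $B_1$ and at cost at most $A_1\lambda bV(b)$.

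Next require the following $\lambda$ times in succession: from its current point $y$, the walk leaves $yB_b$ on the side away from the origin, at cost at most $A_2bV(b)$. For a large constant $A_2$, Lemma 9 and translation invariance show that each requirement has conditional probability at least $1/3-1/12=1/4$.

On the resulting event, the walk passes level $r_i$ without hitting $B_1$. Its cost is at most
$$(A_1+A_2)\,r_iV(r_i/\lambda)\le20(A_1+A_2)\Psi(r_i).$$
Take $A=20(A_1+A_2)$. The event has probability at least $4^{-\lambda}/\Lambda\ge2\delta/\Lambda$, since $(\log4)/10<1/4$. This proves (10).

**Step 2: very large costs.** Let $\mathcal B$ be the event that $\Xi_{0,t_i}>\Lambda\Psi(r_i)$ for some $0\le i\le n$. Since $r_iV(r_i)\le\operatorname{LL}(R)\Psi(r_i)$, Lemma 9 gives
$$\mathbb P(\mathcal B)\le C(n+1)e^{-c\Lambda/\operatorname{LL}(R)}.$$
This decays faster than any power of $R$. The same lemma gives $\mathbb E\Phi^2\le CR^6$. By Cauchy–Schwarz, $\mathbb E[\Phi;\mathcal B]\to0$ as $R\to\infty$.

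**Step 3: the remaining cases.** Outside $\mathcal B$ we have $\Phi\le2\Lambda R(1+N_\tau)^{-4}$. Let $\sigma$ be the first visit to $B_1$ after $t_0$. We divide the complement of $\mathcal B$ into three cases.

*Case 1: $\sigma<\tau$.* Let $N'$ count the visits to $o$ from time $\sigma$ until the next exit from $B_{r_0}$. Then $N_\tau\ge N_{t_0}+N'$, so
$$(1+N_\tau)^{-4}\le(1+N_{t_0})^{-2}(1+N')^{-2}.$$
Apply the strong Markov property at $\sigma$, and use (7) twice. This case contributes at most $C_z\Lambda R/r_0^2$, which tends to $0$.

*Case 2: $\tau<\sigma$ and no stage is cheap.* By (7) and (10), this case contributes at most
$$2\Lambda R\cdot\frac{C_z}{r_0}\left(\frac{1-\delta}\Lambda\right)^n=2C_z\Lambda(1-\delta)^n.$$
This tends to $0$, because $\delta n\sim(\log R)^{1/4}$.

*Case 3: $\tau<\sigma$ and some stage is cheap.* If $i$ is the first cheap stage, then
$$\Xi_{0,\tau}\le\Lambda\Psi(r_{i-1})+A\Psi(r_i)\le(A+1)\Psi(r_*).$$
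Thus $\Phi\le(A+2)(1+N_{t_0})^{-2}|\eta(Z_{\tau\wedge\sigma})|$. By optional stopping, the last factor has conditional mean at most $r_0+1$ given the past at $t_0$. By (7), this case contributes at most $C_z$. ∎

**Proposition 11.** *If $h$ is harmonic of growth $o(\rho)$, then $Dh=0$.*

*Proof.* Fix $g=(\omega,z)$ and $\varepsilon>0$. By (9), if $R$ is large, then
$$|h(g')|\le\varepsilon r\big(1+|g'|/\Psi(r)\big)\qquad\text{for all }g'\in W\text{ and }r\ge R^{2/3}.$$

Take $\tau$ from Lemma 10. The time of the $\tau$-th move is a stopping time of finite mean for the $m$-walk, with its steps labelled as moves or switches. Since $h$ has at most linear growth, optional stopping gives $h=H_\tau h$ at all points with position $z$.

By concavity, $\mathbb E|Y_{J_k}|\le V(\mathbb EJ_k)\le CV(k)$. So, for $R$ large in terms of $g$, (2) and (5) give
$$\mathbb E_g\big[\,|X_\tau^{(j)}|\ \big|\ \text{skeleton}\big]\le C(r_*+\Xi_{0,\tau})+j.$$
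Insert these bounds into (3). Using $\Psi(r_*)\ge cr_*$ and Lemmas 4 and 10, we obtain
$$|D^{10}h(g)|\le C\varepsilon\,\mathbb E_z\Phi\le C_z\varepsilon.$$
Thus $D^{10}h=0$, and Lemma 5 applies. ∎

## 6. The construction in the linear case

We take a limit of rescaled exit probabilities, as in [MY]. The new ingredient is that the final lamp configuration is required to be large at every scale.

**Proposition 12.** *If $L$ is infinite, there is an unbounded positive harmonic function of growth $O(\rho)$.*

*Proof.* Choose $\Delta$ so that every lamp changed by a step is within $\eta$-distance $\Delta$ of the positions before and after that step. Fix a three-point set $F_0\subset G$. Choose $F=B_s$, with $s\ge1$, so large that no step starting or ending outside $F$ changes a lamp in $F_0$.

We shall choose a small $c_0>0$ and a large power of two $R_0$. Let $E_R$ be the set of configurations $\omega$ that are trivial on $F_0$ and satisfy
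$$\sum_{x\in B_r}|\omega(x)|\ge c_0\Psi(r)\quad\text{for every power of two }r\in[R_0,R].$$
Define
$$u_R(g)=R\,\mathbb P_g(T_R<\sigma_s,\ \omega_{T_R}\in E_R).$$
This function is harmonic at points with position in $B_R\setminus F$. It vanishes if the position is in $F$ or if some lamp in $F_0$ is non-trivial. By (6), $u_R(\omega,z)\le|\eta(z)|$.

**Step 1: the growth bound.** Given $g=(\omega,z)$, let $r\ge R_0$ be the least power of two with $c_0\Psi(r)>|g|$. By (9), $r\le C(1+\rho(|g|))$.

Let $R>r+\Delta$. Since $\|\omega\|\le|g|$, the event defining $u_R(g)$ requires a lamp in $B_r$ to be changed. The walk must therefore visit $B_{r+\Delta}$, possibly at time $0$, and then leave $B_R$ before hitting $F$. By (6),
$$
u_R(g)\le r+\Delta\le C(1+\rho(|g|)).\tag{11}
$$

**Step 2: many sites are visited often.** From any $x\in B_b$ there is a path of length at most $Cb$ to the complement of $B_b$. The effective resistance from $x$ to that complement is thus at most $Cb$. So $N_{T_b}(x)$ is dominated by a geometric variable of mean $Cb$, and
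$$\mathbb E_oN_{T_b}(x)^2\le Cb^2,\qquad\sum_{x\in B_b}\mathbb E_oN_{T_b}(x)=\mathbb E_oT_b\ge b^2.$$
Apply the Paley–Zygmund inequality with $x$ uniform in $B_b$. The expected proportion of sites with $N_{T_b}(x)\ge cb$ is at least $c$. Hence there is $c_1>0$ such that, with probability at least $c_1$, the walk from any $y$ visits at least $c_1b$ sites at least $c_1b$ times each before leaving $yB_b$. Call this a *success*.

For large $r$, put
$$\lambda=\lceil16\operatorname{LL}(r)/c_1\rceil,\qquad b=r/(8\lambda).$$
For $0\le i<\lambda$, run a trial from time $T_{r/2+3ib}$, when the position is some $y_i$, until the walk leaves $y_iB_b$. Suppose the walk starts in $B_{r/2}$. Then the trials occupy disjoint time intervals between $T_{r/2}$ and $T_r$, and the sets $y_iB_b$ are disjoint subsets of $B_r$.

Call $r$ *rich* if at least $c_1\lambda/2$ trials succeed. By the strong Markov property and Chernoff's bound, conditionally on the past at $T_{r/2}$,
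$$\mathbb P(r\text{ is not rich})\le e^{-c_1\lambda/8}\le(\log r)^{-2}.$$
If $r$ is rich, at least $c_1^2r/16$ sites of $B_r$ have been visited at least $c_1b$ times by time $T_r$.

**Step 3: non-vanishing.** Let $g_0$ have trivial lamps and a fixed position $z_0$ with $|\eta(z_0)|\ge s+1$. By (6), the event $\mathcal A=\{T_R<\sigma_s\}$ satisfies
$$1/R\le\mathbb P_{g_0}(\mathcal A)\le C/R$$
for large $R$. On $\mathcal A$, the lamps in $F_0$ are still trivial at time $T_R$.

For large $r\le R$, split the path at $T_{r/2}$ and $T_r$. Step 2 and (6) give
$$\mathbb P_{g_0}(\mathcal A,\ r\text{ is not rich})\le\frac Cr\cdot\frac1{(\log r)^2}\cdot\frac{r+1}R.$$

Now condition on a skeleton for which $r$ is rich. By (2) and Lemma 8, each of the frequently visited sites independently has $|\omega_{T_R}(x)|\ge cV(c_1b)$ with probability at least $c$. So, except with conditional probability at most $e^{-cr}$,
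$$\sum_{x\in B_r}|\omega_{T_R}(x)|\ge c\,rV(c_1b)\ge c_0\Psi(r).$$
This fixes $c_0$, independently of $R_0$. Since $\mathcal A$ is determined by the skeleton, a union bound gives
$$u_R(g_0)\ge1-C\sum_{2^i\ge R_0}\big(i^{-2}+e^{-c2^i}\big)\ge\tfrac12$$
when $R_0$ is large enough.

**Step 4: passing to a harmonic function.** Let $u$ be a pointwise subsequential limit of $u_R$ as $R\to\infty$. It is non-negative, has growth $O(\rho)$ by (11), and is harmonic at points with position outside $F$. It is unbounded, for otherwise recurrence and optional stopping at $\sigma_s$ would give $u(g_0)=0$.

Put $q=\mathcal Pu-u$. Then $0\le q\le s+1$. By the choice of $F$, the function $q$ vanishes unless the position is in $F$ and the lamps in $F_0$ are trivial.

Under the $m$-walk, $(\omega|_{F_0},z)$ is a symmetric irreducible Markov chain on $L^{F_0}\times G$, namely the walk on a Schreier graph of $W$. This chain is transient. Indeed, the Cayley graph of $L^{F_0}=L^3$ contains $\mathbb N^3$ and is transient. The map $\xi\mapsto(\xi,o)$ is injective and sends neighbours to points at bounded distance. Such a map between graphs of bounded degree is a rough embedding, so it transfers transience to the target [LP, §2.6].

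The expected number of visits of this chain to a finite set is bounded uniformly in the starting point. Hence $\sum_{n\ge0}\mathcal P^nq$ is bounded. The function
$$h=1+u+\sum_{n\ge0}\mathcal P^nq$$
is therefore positive, unbounded and of growth $O(\rho)$. It is harmonic because $\mathcal Ph-h=q-q=0$. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** Part 1 follows from Propositions 6(b) and 12, except in the linear case with $L$ finite. There $\rho(n)\asymp n$, and $\eta(z)$ is the required function.

For part 2, let $h$ be harmonic and satisfy the growth hypothesis. Apply Proposition 6(a) or 11 to the left translates $g\mapsto h(xg)$, for $x\in G$. This gives $P_xh=h$ for every $x$. Hence $Sh=h$, and so $Kh=h$. For each $\omega$, the function $z\mapsto h(\omega,z)$ is therefore $\nu$-harmonic. It is constant by (L). The converse is immediate.

For part 3, let $h$ be as in part 2. Varying one lamp over $\ell\in L$, with everything else fixed, gives elements of length at most $|\ell|+O(1)$. It therefore defines a harmonic function on $L$ of growth at most $M_h(n+O(1))$. If all these functions are constant, so is $h$. Conversely, a harmonic function $\psi$ on $L$ gives the harmonic function $\psi(\omega(o))$ on $W$, with the same growth. Together with part 1, this proves both assertions. ∎

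**Proof of Theorem 2.** Let $m_0$ be any step measure on $W$, and let $Q$ be the Markov operator of $\tilde m=(m_0+\delta_1)/2$. Choose a step measure $\mu$ on $L$. As in [BZ], we pass to a convolution power to split off a lamp step.

For some $k$, the support of $m=\tilde m^{*k}$ contains that of $\mu$. For small $p$, the measure $\kappa=(m-p\mu)/(1-p)$ is a symmetric probability measure with the same support as $m$. Thus $m$ is admissible. Since $v(n)\asymp1$ or $\sqrt n$ according as $L$ is finite or infinite, $\rho$ has the order stated in the theorem.

An $m_0$-harmonic function $h$ of growth $o(\rho)$ is $m$-harmonic. As above, it is harmonic in each lamp. By (L) applied to $L$, it does not depend on the lamps. By (L) applied to $G$, it is constant.

For existence in the linear case with $L$ finite, use the function $\eta$ associated with the projection of $m_0$. In the other cases, take the $m$-harmonic function $h$ from Proposition 6(b) or 12, and put
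$$h_0=\sum_{i=0}^{k-1}Q^ih.$$
Since $Q^kh=h$, the function $h_0$ is $m_0$-harmonic, and it has growth $O(\rho)$. In the linear case, $h_0\ge h$, so $h_0$ is positive and unbounded. In the planar case, $a$ is Lipschitz, and $k$ steps can change the lamp at $o$ only from finitely many positions. Thus $h_0=k\,a(z)\psi(\omega(o))+O(1)$, which is again unbounded. ∎

**Proof of Corollary 3.** (a) By Erschler [E], the walk on $W_{k-1}$ has speed $v(n)\asymp n^{1-2^{-k}}$. Formula (1) gives the stated rate. Since $\alpha_k$ is strictly decreasing, Theorem 1(3) applies inductively, starting from $W_0=\mathbb Z$.

(b) If $G$ is transient, there are non-constant bounded harmonic functions. In the planar case, and in the linear case with $L$ infinite, we have $\rho(n)=o(n)$, so Theorem 1(1) gives a non-constant sublinear harmonic function. In the remaining case, Theorem 1(3) gives minimal growth $n$. ∎
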